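\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\Vect}{\msc{V}\!ect}
\newcommand{\sCat}{\msc{C}\!at}
\newcommand{\Disk}{fr\mathrm{Disk}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Bord}{Bord}
\newcommand{\uMaps}{\underline{\Maps}}

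\title[Derived TQFTs from injective labels]{$3$-dimensional derived TQFTs from injective labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Negron's theorem that the derived $\infty$-category of a finite modular tensor category carries a $3$-dimensional topological field theory whose state spaces are derived Homs. The proof rests on one observation: the natural transformations between the relevant derived functors form a set, and this set can be computed on injective objects. It follows that the abelian theory of De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel has a unique derived lift. No intermediate theory for cochains or for the homotopy category is needed. We treat bounded labels, unbounded labels, and the unmarked theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{negron}, Negron attaches a $3$-dimensional topological field theory to the derived $\infty$-category of any finite modular tensor category. Here we obtain this theory in a single step from its vector space valued predecessor \cite{dggpr}, and show that there is only one way to do so.

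\subsection{The derived theory}

Let $A$ be a finite modular tensor category over an algebraically closed field $k$ of any characteristic, and let $C$ be its canonical coend. Objects of $A$ have finite length, so $A$ is the category called $\mathfrak{A}_{fin}$ in \cite{negron}. Put $\msc{D}_{fin}=\msc{D}^b(A)$. The objects of the $\infty$-category $\Bord^{nc}_{\msc{D}_{fin}}$ are surfaces $\Sigma_x$ which carry a finite set $I$ of disks, at least one on each component, labeled by a tuple $x$ in $\msc{D}_{fin}^I$. Its morphisms are decorated anomalous bordisms in which every component meets the outgoing boundary. Write $m_I(x)$ for the tensor product of the labels.

\begin{theoremA}[\ref{thm:finite}; Negron]
There is a symmetric monoidal functor
\[
L_{\msc{D}_{fin}}:\Bord^{nc}_{\msc{D}_{fin}}\to\Vect
\]
to the $\infty$-category of dg vector spaces, with natural isomorphisms
\[
L_{\msc{D}_{fin}}(\Sigma_x)\cong\uMaps_{\msc{D}_{fin}}\big(C^{\ot g},m_I(x)\big)
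\]
for connected $\Sigma$ of genus $g$. On labels from $A$, its $0$-th cohomology is the theory of \cite{dggpr}.
\end{theoremA}

As in \cite{negron}, this functor is the restriction of a theory $L_{\msc{D}}$ for unbounded pro-finite complexes (Theorem \ref{thm:unbounded}), and after homotopy truncation it descends to unmarked bordisms (Theorem \ref{thm:unmarked}). We prove both of these statements too. They come from the following general result, which appears to be new. In it $\msc{B}$ is any symmetric monoidal $\infty$-category over framed disks, and $A$ need only be a finite ribbon tensor category.

\begin{theoremA}[\ref{thm:derive}]
Taking $H^0$ is an equivalence from the $\infty$-category of $\msc{D}$-labeled theories on $\msc{B}$ whose state spaces are derived functors of the labels, to the ordinary category of $A$-labeled theories on $\msc{B}$ whose state spaces are left exact functors of the labels.
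\end{theoremA}

\subsection{Comparison with the original proof}

The construction in \cite{negron} passes through a chain of field theories. The abelian theory is first extended to bounded cochains, which is the subject of a separate paper of Czenky and Negron \cite{czenkynegron}. It is then completed to unbounded cochains \cite[\S 10]{negron}, localized to the homotopy $\infty$-category \cite[\S\S 12--13]{negron}, and Kan extended to the derived $\infty$-category by means of a relative adjoint \cite[\S\S 14--15]{negron}. The state spaces are followed through each stage, using $K$-injective complexes and localizations of module $\infty$-categories \cite[Appendix C]{negron}.

We use none of these theories. Instead we ask what it takes to make the desired state spaces functorial. A bordism must act by a natural transformation $F\to G$ between two functors of the incoming labels. Both functors preserve limits in each variable, so the transformation is determined by its restriction to injective objects of $A$. On injectives, $F$ is concentrated in degree $0$ and $G$ in degrees $\geq 0$. Hence the space of transformations is discrete, and is equal to the set of transformations $H^0F\to H^0G$. The abelian theory supplies an element of this set, and there are no higher coherences left to choose.

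Beyond the definitions, the proof uses three known results: the main theorem of \cite{dggpr}, the universal property of the derived $\infty$-category of a ring, and the exponentiability of cocartesian fibrations. Each is stated where it is needed.

\subsection{Related work}

The definitions, and the existence statements for all three field theories, are Negron's. So are two elementary topological steps, for which we include proofs: the passage from tubes to ribbon graphs in Proposition \ref{prop:abelian}, and the doubling of tubes in Lemma \ref{lem:tubes}.

That a map out of a derived functor is determined in degree $0$ goes back to Grothendieck \cite{tohoku}, and has an $\infty$-categorical form in \cite[\S 1.3.3]{ha}. In dimension $2$, Lentner, Mierach, Schweigert, and Sommerh\"auser obtain mapping class group actions on $\Ext$ by deriving Lyubashenko's left exact functors \cite{lmss}, and Schweigert and Woike build a dg modular functor on surfaces with projective labels \cite{schweigertwoike}. Producing a unique monoidal structure from a calculation of mapping spaces between functors is a familiar technique in higher algebra, see for example \cite{bgt}. Our device for doing so is the one which underlies Day convolution \cite[\S 2.2.6]{ha}.

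\subsection{Outline}

Section \ref{sect:bordisms} recalls the definitions and Section \ref{sect:abelian} recalls the abelian theory. The new argument occupies Sections \ref{sect:functors} and \ref{sect:derive}. We deduce the main theorem in Section \ref{sect:lrt} and remove the markings in Section \ref{sect:unmarked}.

\section{Marked bordisms}
\label{sect:bordisms}

We describe the categories which appear in the statements. Gradings are cohomological, and we pass to a larger universe where needed.

\subsection{Derived $\infty$-categories}
\label{sect:derived_cats}

Let $A$ be a finite ribbon tensor category and let $Q\subseteq A$ be the full subcategory of injectives. This subcategory is a tensor ideal \cite[Propositions 4.2.12, 6.1.3]{egno}. Write $A^{op}$ as the category of finite-dimensional modules over a finite-dimensional algebra $R$. Then $\opn{Pro}(A)$ is opposite to the category of all $R$-modules, and $Q$ is opposite to the category $\opn{proj}(R)$ of finitely generated projectives. We set
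\[
\msc{D}=\msc{D}(\opn{Pro}A)=\msc{D}(R)^{op}.
\]
The complexes with cohomology of finite total length form a full subcategory $\msc{D}_{fin}=\msc{D}^b(A)$, which also sits fully in $\msc{D}(\opn{Ind}A)$.

The product on $A^{op}$ extends to a product on $R$-modules which is exact and cocontinuous in each variable. The resulting product of complexes preserves cones and direct sums. It preserves quasi-isomorphisms as well, since any complex is a filtered colimit of bounded ones and a bounded complex is an iterated cone of shifted modules. So $\msc{D}$ inherits a product which \emph{preserves limits in each variable}.

When $A$ is the category $\opn{vect}$ of finite-dimensional vector spaces we obtain the symmetric monoidal $\infty$-category of pro-finite dg vector spaces
\[
\msc{V}=\Vect_{pro\text{-}fin}=\Vect^{op}.
\]
Its subcategory $\msc{V}^{\geq 0}$ is closed under limits, extensions, and tensor products, and its heart $\msc{V}^{\heartsuit}=\opn{Pro}(\opn{vect})$ contains $\opn{vect}$. The functor $H^0:\msc{V}^{\geq 0}\to\msc{V}^{\heartsuit}$ is right adjoint to the inclusion, and is symmetric monoidal by the K\"unneth formula.

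For $c$ in $A$, the inner-Hom $\uMaps_{\msc{D}}(c,-):\msc{D}\to\msc{V}$ is the right adjoint to $-\ot c:\msc{V}\to\msc{D}$. It exists: if $c$ corresponds to the $R$-module $N$, then it is opposite to $N^{\ast}\ot^{\opn{L}}_R-$. Similarly, $\uMaps_{\msc{D}_{fin}}(c,-):\msc{D}_{fin}\to\Vect$ is the restriction of the right adjoint to $-\ot c:\Vect\to\msc{D}(\opn{Ind}A)$. At $y$ in $\msc{D}_{fin}$ both functors have cohomology $\Ext^{\ast}_A(c,y)$.

\subsection{Disks and labels}
\label{sect:labels}

Let $\Disk$ be the $\infty$-category whose objects are finite sets and whose mapping spaces are the spaces of oriented smooth embeddings $f:D\times I\to D\times J$, where $D$ is the unit disk. It is symmetric monoidal under disjoint union. Call $f$ \emph{linear} if it has the form $z\mapsto rz+s$ on each disk, with $r>0$ and $s$ real. Two embeddings which induce the same map $I\to J$ are isotopic, so every embedding is isotopic to a linear one.

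A balanced monoidal category $E$ determines a symmetric monoidal functor
\[
\Disk\to(\sCat_{\infty},\times),\qquad I\mapsto E^I,\quad f\mapsto m_f
\]
\cite{salvatorewahl}. For linear $f$, the $j$-th entry of $m_f(x)$ is the product, from left to right, of the labels of the disks which land in the $j$-th disk. An isotopy $\gamma$ between linear embeddings traces out a framed braid, and the isomorphism $m_{\gamma}$ is the Reshetikhin-Turaev evaluation of that braid.

Apply this to complexes over $\opn{Pro}(A)$ and invert quasi-isomorphisms. Localization commutes with finite products, so we get a symmetric monoidal functor $I\mapsto\msc{D}^I$, with subfunctors $A^I\subseteq\msc{D}_{fin}^I\subseteq\msc{D}^I$.

\begin{definition}
Let $\partial:\msc{B}\to\Disk$ be a symmetric monoidal functor, and let $\msc{E}$ be one of $A$, $\msc{D}_{fin}$, $\msc{D}$. We write $\msc{B}_{\msc{E}}^{\ot}\to\msc{B}^{\ot}$ for the cocartesian fibration classified by the associated functor
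\[
\msc{B}^{\ot}\to\sCat_{\infty},\qquad (b_1,\dots,b_n)\mapsto\msc{E}^{\partial b_1}\times\dots\times\msc{E}^{\partial b_n}.
\]
\end{definition}

The composite $\msc{B}_{\msc{E}}^{\ot}\to\Fin_{\ast}$ is a symmetric monoidal $\infty$-category. Its cocartesian edges are the cocartesian lifts of the cocartesian edges of $\msc{B}^{\ot}\to\Fin_{\ast}$. An object of $\msc{B}_{\msc{E}}$ is an object $b$ of $\msc{B}$ with labels $x$ in $\msc{E}^{\partial b}$. A morphism $(b,x)\to(b',y)$ is a morphism $M:b\to b'$ together with a map $\alpha:m_{\partial M}(x)\to y$.

\subsection{Bordisms}

Let $\Bord^{nc}_{3,2}$ be the non-compact anomalous bordism category. Its objects are closed oriented surfaces with a Lagrangian in $H_1(\Sigma,\mbb{R})$. Its morphisms are bordisms in which every component meets the outgoing boundary, each equipped with an integer. Under composition the integers add, up to a Maslov index \cite[\S 4.3]{dggpr}. We suppress Lagrangians and integers from the notation.

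The symmetric monoidal $\infty$-category $\Bord^{nc}_{\ast}$ of \cite[\S 8]{negron} is as follows. An object $\Sigma_{\zeta}$ is a surface with an oriented embedding $\zeta:D\times I\to\Sigma$ which meets every component, and a color $\pm$ for each disk. A morphism $M_{\tau}:\Sigma_{\zeta}\to\Sigma'_{\eta}$ is a bordism $M$ as above with an embedded family of \emph{tubes}
\[
\tau:D\times[0,1]\times I\to M.
\]
The tubes are products near the boundary, start at $\zeta$, and end inside the disks of $\eta$. A tube which starts at a positive disk must end in a positive disk. Higher morphisms are families of tubes, and everything is taken up to diffeomorphism of $M$ relative to the boundary and reparametrization of $[0,1]$. To compose, one continues the tubes of the first bordism inside those of the second.

The outgoing ends of the tubes define a symmetric monoidal functor $\partial:\Bord^{nc}_{\ast}\to\Disk$. For $\msc{B}=\Bord^{nc}_{\ast}$ we write $\Bord^{nc}_{\msc{E}}$ in place of $\msc{B}_{\msc{E}}$, and $\Sigma_x$ for its objects.

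\begin{remark}
These are the categories of \cite[\S 9]{negron}, presented with two small changes. First, negative disks are labeled there by complexes over $\opn{Ind}(A)^{op}$, and the duality functor $\opn{Ind}(A)^{op}\to\opn{Pro}(A)$ is applied when a tube changes color. Duality is a balanced monoidal equivalence, and we have applied it to all negative labels at the outset. Second, quasi-isomorphisms are inverted there in the total space of a fibration, and here in the functor which classifies it. The outcomes agree \cite[Proposition 2.1.4]{hinich}.
\end{remark}

\begin{definition}
Suppose that $\zeta$ and $\eta$ are markings of $\Sigma$, and that each disk of $\zeta$ lies in a disk of $\eta$, with positive disks in positive disks. The \emph{straight cylinder} $\Sigma_{\zeta}\to\Sigma_{\eta}$ is the identity bordism $\Sigma\times[0,1]$ with the tubes $\zeta\times[0,1]$.
\end{definition}

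\section{The abelian theory}
\label{sect:abelian}

In this section $A$ is modular. We state the theorem of De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel, and translate it from ribbon graphs to tubes.

\subsection{Ribbon graphs}

Let $\opn{Cob}^{nc}_A$ be the variant of $\Bord^{nc}_{3,2}$ in which surfaces carry framed points labeled by $A$, and bordisms carry $A$-labeled ribbon graphs.

\begin{theorem}[{\cite[Theorem 1.1, Proposition 4.17]{dggpr}}]\label{thm:dggpr}
There is a symmetric monoidal functor $Z:\opn{Cob}^{nc}_A\to\opn{vect}$ with the following properties.
\begin{enumerate}
\item[(a)] Two graphs in a bordism give the same linear map if they agree outside a ball and have the same Reshetikhin-Turaev evaluation inside it.
\item[(b)] A connected genus $g$ surface with one point labeled by $x$ has state space $\Hom_A(C^{\ot g},x)$, naturally in $x$.
\end{enumerate}
\end{theorem}

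Let us match conventions. The bordisms of \cite{dggpr} include all those whose components meet the \emph{incoming} boundary. On them one has a theory $\opn{V}$ and its contravariant dual $\opn{V}'$, with state spaces $\opn{V}'(\Sigma;x)\cong\Hom_A(C^{\ot g}\ot x,\unit)$; see also \cite[\S 1]{dggpr2}. Our $Z$ reads $M:\Sigma\to\Sigma'$ as a bordism $\bar{\Sigma}'\to\bar{\Sigma}$, which dualizes the labels, and applies $\opn{V}'$. Property (a) is built into $\opn{V}'$, whose matrix elements are closed $3$-manifold invariants computed through the Reshetikhin-Turaev functor. The isomorphism in (b) sends a morphism to a handlebody in which that morphism labels a coupon, and so is natural by (a).

\subsection{From tubes to ribbon graphs}

\begin{proposition}[{cf.\ \cite[\S 10]{negron}}]\label{prop:abelian}
Theorem \ref{thm:dggpr} induces a symmetric monoidal functor $Z:\Bord^{nc}_A\to\opn{vect}$ for which the following hold.
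\begin{enumerate}
\item A straight cylinder with disk embedding $f$ induces isomorphisms $Z(\Sigma_x)\to Z(\Sigma_{m_f(x)})$.
\item For connected $\Sigma$ of genus $g$ we have $Z(\Sigma_x)\cong\Hom_A(C^{\ot g},m_I(x))$, naturally in $x\in A^I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The target is an ordinary category, so it suffices to define $Z$ on the homotopy category. A morphism there is a triple $(M,\tau,\alpha:m_f(x)\to y)$, where $f$ records the ends of $\tau$. Triples are taken up to diffeomorphism and up to isotopy of $\tau$, with $\alpha$ carried along by the isotopy.

Replace each labeled disk by its framed center. Given a triple, choose an isotopy $\gamma$ from $f$ to a linear embedding, and attach a collar to the outgoing boundary of $M$. Form the ribbon graph which consists of the framed cores of the tubes, followed in the collar by the framed braid of $\gamma$, followed by one coupon over each outgoing disk. The $j$-th coupon is labeled by the $j$-th entry of $\alpha\circ m_{\gamma}^{-1}$ and has a single outgoing edge, which ends at the center of the disk. Apply $Z$ to this graph.

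A different choice of $\gamma$ inserts a framed braid before each coupon and composes the label of the coupon with the inverse of its evaluation. By (a) the linear map does not change. An isotopy of $\tau$ can be absorbed into $\gamma$, so the linear map depends only on the class of the triple. Identities are preserved by (a). For a composite of two triples we may assume that both have linear ends. Slide each coupon of the first along the corresponding tube of the second. The edges which it drags behind become the cores of the composite tubes, and by (a) we may then merge adjacent coupons. This gives the graph of the composite. The construction respects disjoint unions, so $Z$ is a symmetric monoidal functor.

In (1), the graph over each outgoing disk is a framed braid followed by a coupon labeled by an isomorphism. By (a), the reflected graph with inverse labels gives an inverse map. For (2), choose one positive disk in $\Sigma$ which contains all of the marking disks. Then $m_f\cong m_I$, and we apply (1) and (b).
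\end{proof}

\section{Derived functors of several variables}
\label{sect:functors}

In this section and the next, $A$ is any finite ribbon tensor category. We show that maps out of a derived functor can be computed in degree $0$. For functors of several variables, the words \emph{additive} and \emph{left exact} refer to each variable separately, and \emph{continuous} means that limits are preserved in each variable separately.

\subsection{Restriction to injectives}

We use two standard universal properties. First, for any presentable stable $\infty$-category $\msc{C}$, restriction is an equivalence
\begin{equation}\label{eq:univ}
\Fun^{cocont}(\msc{D}(R),\msc{C})\overset{\sim}\to\Fun^{add}(\opn{proj}(R),\msc{C}).
\end{equation}
Indeed, $\msc{D}(R)$ is the stabilization of its connective part, and the connective part is freely generated by $\opn{proj}(R)$ under sifted colimits. See \cite[Corollaries 1.4.4.5, 7.1.4.15]{ha} and \cite[Proposition 5.5.8.15]{htt}. Second, for any abelian category $B$, restriction is an equivalence
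\begin{equation}\label{eq:univ_ab}
\Fun^{lex}(A,B)\overset{\sim}\to\Fun^{add}(Q,B).
\end{equation}
Its inverse sends $T$ to the functor $a\mapsto\ker(Tq^0\to Tq^1)$, where $a\to q^{\bullet}$ is an injective resolution.

\begin{lemma}\label{lem:restrict}
For any finite set $I$, restriction gives equivalences
\begin{align*}
\Fun^{cont}(\msc{D}^I,\msc{V})&\overset{\sim}\to\Fun^{add}(Q^I,\msc{V}),\\
\Fun^{lex}(A^I,\msc{V}^{\heartsuit})&\overset{\sim}\to\Fun^{add}(Q^I,\msc{V}^{\heartsuit}).
\end{align*}
\end{lemma}

\begin{proof}
The functor categories in \eqref{eq:univ} are again presentable and stable, with colimits computed pointwise. So we may apply \eqref{eq:univ} to one variable at a time, starting from $\msc{C}=\Vect$. Taking opposites gives the first equivalence. Likewise the functor categories in \eqref{eq:univ_ab} are abelian, with kernels computed pointwise, and iterating gives the second.
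\end{proof}

\subsection{Maps out of a derived functor}

\begin{definition}
A continuous functor $F:\msc{D}^I\to\msc{V}$ is called \emph{derived} if $F(Q^I)\subseteq\msc{V}^{\heartsuit}$, and \emph{coconnective} if $F(A^I)\subseteq\msc{V}^{\geq 0}$. We write $H^0F:A^I\to\msc{V}^{\heartsuit}$ for the $0$-th cohomology of its restriction to $A^I$.
\end{definition}

If $F$ is coconnective then $H^0F$ is left exact, by the long exact sequence in cohomology.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item Derived functors are coconnective.
\item If $F_1,\dots,F_n$ are derived, with $n\geq 0$, then so is the external product
\[
\boxtimes_iF_i:(x_1,\dots,x_n)\mapsto F_1(x_1)\ot\dots\ot F_n(x_n).
\]
\item If $G:\msc{D}^J\to\msc{V}$ is coconnective, then so is $G\circ m_f$ for any $f:I\to J$ in $\Disk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An object $a$ of $A$ is the limit in $\msc{D}$ of the brutal truncations $q^0\to\dots\to q^n$ of an injective resolution. (In $\msc{D}(R)$ this says that a projective resolution is the union of its brutal truncations.) Each truncation is an iterated extension of the objects $q^i[-i]$ with $i\geq 0$. So a limit preserving functor $\msc{D}\to\msc{V}$ which sends $Q$ into $\msc{V}^{\geq 0}$ also sends $A$ into $\msc{V}^{\geq 0}$. Apply this to one variable at a time.

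(2) The product on $\msc{V}$ is continuous, and $\msc{V}^{\heartsuit}$ is a monoidal subcategory.

(3) Each variable occurs exactly once among the products which make up $m_f$, so $G\circ m_f$ is continuous. Also $m_f(A^I)\subseteq A^J$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $F,G:\msc{D}^I\to\msc{V}$ be functors, with $F$ derived and $G$ coconnective. Then
\[
H^0:\Maps(F,G)\to\Nat(H^0F,H^0G)
\]
is a homotopy equivalence onto a discrete set. Moreover, $H^0$ is an equivalence from derived functors $\msc{D}^I\to\msc{V}$ to left exact functors $A^I\to\msc{V}^{\heartsuit}$.
\end{proposition}

\begin{proof}
Consider the commuting square
\[
\xymatrix{
\Maps(F,G)\ar[r]^(.42){H^0}\ar[d] & \Nat(H^0F,H^0G)\ar[d]\\
\Maps(F|_{Q^I},G|_{Q^I})\ar[r]^(.45){H^0} & \Nat(H^0F|_{Q^I},H^0G|_{Q^I}).
}
\]
The vertical maps are equivalences by Lemma \ref{lem:restrict}. The bottom map is an equivalence because $F|_{Q^I}$ takes values in $\msc{V}^{\heartsuit}$, $G|_{Q^I}$ takes values in $\msc{V}^{\geq 0}$, and $H^0$ is right adjoint to the inclusion $\msc{V}^{\heartsuit}\to\msc{V}^{\geq 0}$. This proves the first claim, and with it full faithfulness in the second.

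Given a left exact $T:A^I\to\msc{V}^{\heartsuit}$, Lemma \ref{lem:restrict} extends $T|_{Q^I}$ to a continuous functor $F$, which is derived. The left exact functors $H^0F$ and $T$ agree on $Q^I$, so they are isomorphic by the same lemma.
\end{proof}

\section{Deriving field theories}
\label{sect:derive}

Fix a symmetric monoidal functor $\partial:\msc{B}\to\Disk$ and put $\msc{T}=\msc{B}^{\ot}$. We regard a labeled theory as a section of an $\infty$-category over $\msc{T}$ whose objects are functors of the labels. Proposition \ref{prop:rigid} computes the mapping spaces which matter in that $\infty$-category.

\subsection{Theories as sections}

Let $\msc{X}\to\msc{T}$ be a cocartesian fibration and let $\msc{W}$ be a symmetric monoidal $\infty$-category. Define a simplicial set $[\msc{X},\msc{W}]$ over $\msc{T}$ by the formula
\[
\Hom_{\msc{T}}(K,[\msc{X},\msc{W}])=\Hom_{\Fin_{\ast}}(K\times_{\msc{T}}\msc{X},\msc{W}^{\ot}).
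\]
An object over $t=(b_1,\dots,b_n)$ is a functor $\msc{X}_t\to\msc{W}^n$. The $\infty$-category of sections over $\msc{T}$ is $\Fun_{\Fin_{\ast}}(\msc{X},\msc{W}^{\ot})$. The next lemma is standard, cf.\ \cite[Tag 0472]{kerodon}.

\begin{lemma}\label{lem:exp}
The map $[\msc{X},\msc{W}]\to\msc{T}$ is an isofibration. For $\phi:t\to t'$ in $\msc{T}$, with image $\bar{\phi}$ in $\Fin_{\ast}$, the space of morphisms $F\to F'$ over $\phi$ is
\[
\Maps(\bar{\phi}_!\circ F,\ F'\circ\phi_!),
\]
where $\phi_!$ and $\bar{\phi}_!$ are the transport functors of $\msc{X}$ and $\msc{W}^{\ot}$. The invertible transformations correspond to the functors $\Delta^1\times_{\msc{T}}\msc{X}\to\msc{W}^{\ot}$ which preserve cocartesian edges.
\end{lemma}

\begin{proof}
Cocartesian fibrations are exponentiable, which means that $K\mapsto K\times_{\msc{T}}\msc{X}$ preserves categorical equivalences \cite[Proposition 3.3.1.3]{htt}, \cite[Tag 025H]{kerodon}. It also preserves monomorphisms. Since $\msc{W}^{\ot}\to\Fin_{\ast}$ is an isofibration, the first claim follows by adjunction.

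The space of morphisms over $\phi$ is the space of functors $\Delta^1\times_{\msc{T}}\msc{X}\to\msc{W}^{\ot}$ over $\Fin_{\ast}$ which restrict to $F$ and $F'$ at the two ends. Relative to its ends, $\Delta^1\times_{\msc{T}}\msc{X}$ is equivalent to the mapping cylinder
\[
(\Delta^1\times\msc{X}_t)\amalg_{\{1\}\times\msc{X}_t}\msc{X}_{t'}
\]
of $\phi_!$, with the edges $\Delta^1\times\{x\}$ going to cocartesian edges \cite[Proposition 3.2.2.7]{htt}. So such a functor is a transformation $F\to F'\circ\phi_!$ over $\bar{\phi}$. It factors uniquely through the pointwise cocartesian transformation $F\to\bar{\phi}_!\circ F$, and it is itself pointwise cocartesian exactly when the second factor is invertible.
\end{proof}

By construction, this description is compatible with maps of cocartesian fibrations in $\msc{X}$ and with symmetric monoidal functors in $\msc{W}$.

\subsection{Existence and uniqueness of derived lifts}

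\begin{definition}
A \emph{derived theory} on $\msc{B}$ is a symmetric monoidal functor $L:\msc{B}_{\msc{D}}\to\msc{V}$ whose restriction $L_b:\msc{D}^{\partial b}\to\msc{V}$ to the fiber over each $b$ is derived. A \emph{left exact theory} on $\msc{B}$ is a symmetric monoidal functor $\msc{B}_A\to\msc{V}^{\heartsuit}$ whose restriction to each fiber is left exact. In both cases the morphisms are all symmetric monoidal transformations.
\end{definition}

By Lemma \ref{lem:closure}(1), a derived theory $L$ sends $\msc{B}_A$ into $\msc{V}^{\geq 0}$. Composing with $H^0$ gives a left exact theory $H^0L$.

\begin{theorem}\label{thm:derive}
The functor $L\mapsto H^0L$ is an equivalence from the $\infty$-category of derived theories on $\msc{B}$ to the category of left exact theories on $\msc{B}$.
\end{theorem}

\begin{proof}
Consider the full subcategories
\[
\msc{F}\subseteq[\msc{B}^{\ot}_{\msc{D}},\msc{V}]\quad\text{and}\quad\msc{F}^{\heartsuit}\subseteq[\msc{B}^{\ot}_A,\msc{V}^{\heartsuit}]
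\]
whose objects over $(b_1,\dots,b_n)$ are the functors isomorphic to a product $F_1\times\dots\times F_n$, with each $F_i$ a derived, respectively left exact, functor of the labels of $b_i$. Transport along an isomorphism of $\msc{T}$ only reindexes the variables. So these subcategories are closed under isomorphism, and are therefore isofibrations over $\msc{T}$. Restriction to $\msc{B}_A^{\ot}$, followed by $H^0:\msc{V}^{\geq 0}\to\msc{V}^{\heartsuit}$, defines a functor
\[
h:\msc{F}\to\msc{F}^{\heartsuit}
\]
over $\msc{T}$. We claim that $h$ is an equivalence.

It is essentially surjective by Proposition \ref{prop:rigid}. Full faithfulness can be checked over each morphism $\phi:(b_i)_i\to(b'_j)_j$ of $\msc{T}$. Such a morphism consists of $\bar{\phi}$ and maps $\bigotimes_{\bar{\phi}(i)=j}b_i\to b'_j$ in $\msc{B}$. Let $f_j$ be their images in $\Disk$. By Lemma \ref{lem:exp}, the space of morphisms $\prod_iF_i\to\prod_jF'_j$ over $\phi$ in $\msc{F}$ is
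\begin{equation}\label{eq:maps}
\prod_j\Maps\big(\boxtimes_{\bar{\phi}(i)=j}F_i,\ F'_j\circ m_{f_j}\big).
\end{equation}
In the $j$-th factor we have dropped the variables on which neither functor depends. This does not change the mapping space, since those variables range over $\infty$-categories with a zero object, which are weakly contractible. The same formula holds in $\msc{F}^{\heartsuit}$, and $h$ acts on each factor by $H^0$. By Lemma \ref{lem:closure}, each source in \eqref{eq:maps} is derived and each target is coconnective. So $h$ is fully faithful by Proposition \ref{prop:rigid}.

An equivalence between isofibrations over $\msc{T}$ induces an equivalence on $\infty$-categories of sections. A derived theory is a section of $\msc{F}$, since preservation of inert edges makes it a product of the $L_{b_i}$ on each fiber. Thus derived theories are exactly the symmetric monoidal sections of $\msc{F}$, and likewise left exact theories are the symmetric monoidal sections of $\msc{F}^{\heartsuit}$. It remains to see that a section $L$ of $\msc{F}$ is symmetric monoidal if and only if $hL$ is.

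By Lemma \ref{lem:exp}, $L$ is symmetric monoidal exactly when its components in \eqref{eq:maps} are invertible for every $\phi$ which is cocartesian over $\Fin_{\ast}$. For such $\phi$ each $f_j$ is an isomorphism, so the targets $F'_j\circ m_{f_j}$ are derived as well. By Proposition \ref{prop:rigid}, a transformation between derived functors is invertible if and only if it is invertible on $H^0$.
\end{proof}

\section{Derived Lyubashenko-Reshetikhin-Turaev theories}
\label{sect:lrt}

From now on $A$ is modular. We apply Theorem \ref{thm:derive} to $\msc{B}=\Bord^{nc}_{\ast}$ and the abelian theory $Z$ of Proposition \ref{prop:abelian}.

\subsection{Unbounded labels}

\begin{theorem}\label{thm:unbounded}
There is a symmetric monoidal functor
\[
L_{\msc{D}}:\Bord^{nc}_{\msc{D}}\to\Vect_{pro\text{-}fin},
\]
together with a symmetric monoidal isomorphism $H^0L_{\msc{D}}\cong Z$ on $\Bord^{nc}_A$, which has the following property. For every connected genus $g$ surface $\Sigma$ with marking set $I$, and every embedding $f:D\times I\to D$, there is an isomorphism
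\begin{equation}\label{eq:states}
L_{\msc{D}}(\Sigma_-)\cong\uMaps_{\msc{D}}\big(C^{\ot g},m_f(-)\big)
\end{equation}
of functors on $\msc{D}^I$. The pair consisting of $L_{\msc{D}}$ and its identification with $Z$ on $H^0$ is unique up to a contractible space of choices.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:abelian}(2) and monoidality, $Z$ is a left exact theory. Theorem \ref{thm:derive} gives a contractible space of derived theories $L_{\msc{D}}$ equipped with an isomorphism $H^0L_{\msc{D}}\cong Z$.

Let $F$ be the right side of \eqref{eq:states}. It is continuous, as a right adjoint composed with a tensor product. For $x$ in $A^I$ we have
\[
H^nF(x)=\Ext^n_A(C^{\ot g},m_f(x)).
\]
Since $I$ is nonempty and $Q$ is a tensor ideal, $m_f(x)$ is injective for $x$ in $Q^I$. Hence $F$ is derived. By Proposition \ref{prop:abelian}(2) we have $H^0F\cong Z(\Sigma_-)\cong H^0L_{\msc{D}}(\Sigma_-)$, and Proposition \ref{prop:rigid} lifts this isomorphism to \eqref{eq:states}.

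Finally, any symmetric monoidal functor with the state spaces \eqref{eq:states} is a derived theory, by the previous paragraph and Lemma \ref{lem:closure}(2). This gives uniqueness.
\end{proof}

\begin{remark}
In \cite[\S 15]{negron} the functor $L_{\msc{D}}$ is defined as a left Kan extension of a theory for the homotopy $\infty$-category, and is then shown to have the state spaces \eqref{eq:states} and to recover the abelian theory on $H^0$. By uniqueness, the functor constructed here is that same Kan extension. None of our proofs depend on this comparison.
\end{remark}

\subsection{Finite labels}

\begin{theorem}\label{thm:finite}
The theory $L_{\msc{D}}$ restricts to a symmetric monoidal functor
\[
L_{\msc{D}_{fin}}:\Bord^{nc}_{\msc{D}_{fin}}\to\Vect
\]
with $H^0L_{\msc{D}_{fin}}\cong Z$ on $\Bord^{nc}_A$. For connected $\Sigma$ of genus $g$ there is an isomorphism
\[
L_{\msc{D}_{fin}}(\Sigma_x)\cong\uMaps_{\msc{D}_{fin}}\big(C^{\ot g},m_I(x)\big)
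\]
which is natural in $x\in\msc{D}_{fin}^I$.
\end{theorem}

\begin{proof}
Call an object of $\msc{V}$ or $\Vect$ locally finite if its cohomology is bounded below and finite-dimensional in each degree. The functor $U:\msc{V}=\Vect^{op}\to\Vect$ which forgets the pro-finite structure is linear duality. It is lax symmetric monoidal, and it restricts to a symmetric monoidal equivalence between the subcategories of locally finite objects.

Put $c=C^{\ot g}$. For $y$ in $\msc{D}_{fin}$ the object $\uMaps_{\msc{D}}(c,y)$ has cohomology $\Ext^{\ast}_A(c,y)$, so it is locally finite. By \eqref{eq:states} and monoidality, $L_{\msc{D}}$ takes locally finite values on all of $\Bord^{nc}_{\msc{D}_{fin}}$. Thus $L_{\msc{D}_{fin}}=U\circ L_{\msc{D}}$ is symmetric monoidal there, with the same $H^0$ on $\Bord^{nc}_A$.

For $v$ in $\msc{D}^b(\opn{vect})$ and $y$ in $\msc{D}_{fin}$ we have natural equivalences
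\begin{align*}
\Maps_{\Vect}\big(v,U\uMaps_{\msc{D}}(c,y)\big)
&\simeq\Maps_{\msc{V}}\big(v,\uMaps_{\msc{D}}(c,y)\big)\\
&\simeq\Maps_{\msc{D}_{fin}}(v\ot c,y)\\
&\simeq\Maps_{\Vect}\big(v,\uMaps_{\msc{D}_{fin}}(c,y)\big).
\end{align*}
Since $\Vect=\opn{Ind}\msc{D}^b(\opn{vect})$ embeds fully in presheaves on $\msc{D}^b(\opn{vect})$, the functors $U\uMaps_{\msc{D}}(c,-)$ and $\uMaps_{\msc{D}_{fin}}(c,-)$ are isomorphic on $\msc{D}_{fin}$. Now apply \eqref{eq:states}.
\end{proof}

\section{Unmarked field theories}
\label{sect:unmarked}

We finish by removing the markings. Label every disk by $\unit$, apply $L_{\msc{D}_{fin}}$, and pass to homotopy categories. The result is a symmetric monoidal functor
\[
G:\opn{h}\Bord^{nc}_{\ast}\to\opn{h}\Vect.
\]
We show directly that $G$ factors through the forgetful functor $u:\opn{h}\Bord^{nc}_{\ast}\to\Bord^{nc}_{3,2}$.

\subsection{Independence of the decorations}

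\begin{lemma}\label{lem:straight}
The functor $G$ sends straight cylinders to isomorphisms.
\end{lemma}

\begin{proof}
By monoidality we may assume that the surface is connected. A straight cylinder with disk embedding $f:I\to J$ induces a transformation $L_{\msc{D}}(\Sigma_-)\to L_{\msc{D}}(\Sigma_{m_f(-)})$ of functors on $\msc{D}^I$. By \eqref{eq:states}, both functors are isomorphic to $\uMaps_{\msc{D}}(C^{\ot g},m_I(-))$, and hence are derived. The transformation is invertible on $H^0$ by Proposition \ref{prop:abelian}(1), so it is invertible by Proposition \ref{prop:rigid}. Evaluate it at unit labels.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S 17]{negron}}]\label{lem:tubes}
If $M_{\tau_0},M_{\tau_1}:\Sigma_{\zeta}\to\Sigma'_{\eta}$ have the same underlying morphism $M$ in $\Bord^{nc}_{3,2}$, then $G(M_{\tau_0})=G(M_{\tau_1})$.
\end{lemma}

\begin{proof}
Choose two disjoint subdisks in the interior of each disk of $\zeta$, of the same color as that disk. They give markings $\zeta_0$ and $\zeta_1$, with union $\xi$, and straight cylinders
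\[
\Sigma_{\zeta_{\epsilon}}\overset{i_{\epsilon}}\longrightarrow\Sigma_{\xi}\overset{s}\longrightarrow\Sigma_{\zeta},\qquad\epsilon=0,1.
\]
The tubes of $M_{\tau_{\epsilon}}\circ s\circ i_{\epsilon}$ are the subtubes of $\tau_{\epsilon}$ which start at $\zeta_{\epsilon}$. These two families are disjoint in a thin collar of the incoming boundary. Their cores are arcs in a $3$-manifold, so a small isotopy away from that collar makes the cores disjoint. Shrinking the tubes radially, away from the incoming boundary, then makes the two families disjoint. Their union is a morphism $M_{\omega}:\Sigma_{\xi}\to\Sigma'_{\eta}$ with
\[
M_{\omega}\circ i_{\epsilon}=M_{\tau_{\epsilon}}\circ s\circ i_{\epsilon}
\]
in the homotopy category, for both values of $\epsilon$. By Lemma \ref{lem:straight} the maps $G(i_{\epsilon})$ and $G(s)$ are invertible. So $G(M_{\tau_{\epsilon}})=G(M_{\omega})G(s)^{-1}$, which does not depend on $\epsilon$.
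\end{proof}

\subsection{The unmarked theory}

\begin{theorem}\label{thm:unmarked}
There is a symmetric monoidal functor
\[
\mbb{L}:\Bord^{nc}_{3,2}\to\opn{h}\Vect
\]
with a symmetric monoidal isomorphism $\mbb{L}\circ u\cong G$, and this pair is unique up to unique isomorphism. For connected $\Sigma$ of genus $g$ we have $\mbb{L}(\Sigma)\cong\RHom_A(C^{\ot g},\unit)$.
\end{theorem}

\begin{proof}
Let $P\subseteq\opn{h}\Bord^{nc}_{\ast}$ be the full symmetric monoidal subcategory of surfaces whose disks are all positive. The functor $u|_P$ is surjective on objects. It is also full. Indeed, every component of a bordism meets the outgoing boundary and so contains an outgoing disk. Each incoming disk can be joined to such a disk by a tube, and the tubes can be made disjoint by general position.

Identify parallel morphisms of $P$ which have the same image under $u$. Then $u$ induces a symmetric monoidal equivalence from the quotient to $\Bord^{nc}_{3,2}$, and $G|_P$ factors uniquely through the quotient by Lemma \ref{lem:tubes}. This gives $\mbb{L}$ and an isomorphism $\mbb{L}\circ u\cong G$ on $P$, uniquely up to unique isomorphism.

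The straight cylinders which recolor all disks positively form a monoidal transformation from the identity of $\opn{h}\Bord^{nc}_{\ast}$ to a functor with values in $P$. Both $u$ and $G$ invert this transformation, so the isomorphism $\mbb{L}\circ u\cong G$ extends uniquely from $P$ to $\opn{h}\Bord^{nc}_{\ast}$. The state spaces are given by Theorem \ref{thm:finite} at unit labels.
\end{proof}

\end{document}
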